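\documentclass[reprint, amssymb, nobibnotes, aps, pra]{revtex4-1}
\usepackage{amsmath}
\newcommand{\I}{\mathsf{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Vortex ground states of a four-dimensional superfluid\\ under equal-frequency double rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In four dimensions (4D), the core of a superfluid vortex is a surface. Under equal-frequency double rotation, McCanna and Price found that two orthogonal vortex planes and a curved surface with an avoided crossing have numerically indistinguishable energies. Here we minimise the 4D Gross-Pitaevskii energy over all states, for a ball whose radius $R$ is large compared with the healing length $\xi$. We prove that vortices enter at the frequency $2\ln(2.07R/\xi)-1$, in units of $\hbar/mR^2$, and that they enter as a pair. The pair is the ground state over a window of width $6\ln(4/3)$. Beyond this, further vortices appear, arranged according to the minimal logarithmic energy of points on a sphere. These vortices approach planes as $R/\xi\to\infty$, but they are never exactly flat, because an avoided crossing has strictly lower energy. We give an explicit lower bound on the difference and a variational formula for the size of the crossing.
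\end{abstract}
\maketitle

\section{Introduction}

A rotating superfluid carries angular momentum by forming quantized vortices, whose cores are points in 2D, lines in 3D and surfaces in 4D. McCanna and Price showed that rotating a 4D superfluid at the same frequency in two orthogonal planes can stabilise a pair of orthogonal vortex planes~\cite{MP0}. They went on to calculate the interaction of tilted planes~\cite{MP1}, and to find stationary states in which the intersection opens into an avoided crossing~\cite{MP2}. The dynamics of such reconnections has since been simulated~\cite{MS}. In Ref.~\cite{MP2}, a model of rigid planes favoured the orthogonal state, whereas the numerics slightly favoured the curved one, by an amount that could be numerical error. It remained open which is lower, and whether either is close to the ground state.

Without rotation or walls, Liu and Zhao recently proved that an energy minimiser on $\mathbb{R}^4$ with natural energy growth is uniform or a single flat vortex~\cite{LZ}. Their proof shows that smoothing an intersection of planes releases energy. In a rotating container, however, smoothing also costs angular momentum, and the number and positions of the vortices are unknown. Ground states near the critical frequency are understood in 2D~\cite{Serfaty,IM}, and there are related results for lines that gather around a single curve in 3D~\cite{CJ,RSS}. The 4D problem differs in having a whole sphere of equally favourable vortex planes.

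In this paper, we find the ground-state energy near the critical frequency with an error that vanishes for large systems, together with the number and limiting positions of the vortices. No ansatz or symmetry is assumed. We then show that these vortices cannot be flat planes, whether orthogonal, skewed or displaced. This settles the competition in Ref.~\cite{MP2} in favour of curved cores, for large systems.

Section~\ref{sec:rot} describes the rotation planes, and Section~\ref{sec:review} collects the facts about vortices that we need. In Section~\ref{sec:avoid} we calculate the energy of an avoided crossing of any number of planes. In Section~\ref{sec:ground} we state and prove our main results, and we conclude in Section~\ref{sec:concl}. Three technical estimates are proved in the appendices.

\section{Rotation planes in 4D}\label{sec:rot}

We write a point $\mathbf r$ as $(z_1,z_2)\in\mathbb{C}^2$, set $s=r^2$, and let $\I$ be the real linear map given by multiplication by $i$. An equal-frequency double rotation multiplies both coordinates by $e^{i\Omega t}$. Its velocity field is $\Omega A$, with $A=\I\mathbf r$.

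Every complex line through the origin is a rotation plane~\cite{MP1}. The Hopf map
\begin{equation}
p=\big(z_1\bar z_2,\ \half(|z_1|^2-|z_2|^2)\big)/s
\end{equation}
labels these planes by points of a sphere of radius $1/2$ and area $\pi$. The plane labelled $q$ is the zero set of a complex linear function $l_q$ with $|l_q|=r|p-q|$. If $\zeta$ is a complex coordinate in each plane and $\dd\sigma$ is area on the sphere, then $\dd^4r=s\,\dd\sigma\,\dd^2\zeta$.

After a unitary change of axes, coordinates around any chosen plane are
\begin{equation}
(z_1,z_2)=\frac{\zeta\,(y,1)}{\sqrt{1+|y|^2}},\qquad \dd\sigma=\frac{\dd^2y}{(1+|y|^2)^2}.\label{eq:chart}
\end{equation}
We call a surface of fixed $\zeta$ a \emph{slice}. Its tangent vectors $\partial_{y_1},\partial_{y_2}$ have components $O(|y|)A$ along the rotation plane. Their perpendicular components are orthogonal and positively oriented, with length $r/(1+|y|^2)$.

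We shall need the minimal logarithmic energy
\begin{equation}
w_N=\min_{p_1,\dots,p_N}\sum_{i\neq j}g(p_i,p_j),\quad g(p,q)=-\ln|p-q|,
\end{equation}
whose minimisers are the elliptic Fekete points~\cite{Smale}. The function $g$ is nonnegative and has mean $1/2$. Clearly $w_0=w_1=w_2=0$, where two antipodal points represent orthogonal planes. Since $\sum_{i\ne j}|p_i-p_j|^2\le N^2/2$, concavity of the logarithm gives
\begin{equation}
w_3=3\ln\tfrac43,\qquad w_4=6\ln\tfrac32,
\end{equation}
attained by an equilateral triangle on a great circle and by a regular tetrahedron. Averaging over subsets of $n$ points gives
\begin{equation}
w_N\ge \frac{N(N-1)}{n(n-1)}\,w_n\qquad(N\ge n\ge2).\label{eq:growth}
\end{equation}

\section{Review of superfluid vortices}\label{sec:review}

\subsection{The Gross-Pitaevskii Energy}

We use the model of Ref.~\cite{MP2}: a ball with a hard wall, at fixed chemical potential $\hbar^2/m\xi^2$. Lengths are measured in units of $R$, frequencies in units of $\hbar/mR^2$, and the density relative to its bulk value. We set $\varepsilon=\xi/R$ and $L=\ln(1/\varepsilon)$. A ground state minimises
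\begin{equation}
\mathcal E[\psi]=\int_B\left[\half|\nabla\psi|^2+W(\psi)-\Omega A\cdot j(\psi)\right]
\end{equation}
among functions vanishing on the boundary of the unit ball $B$. Here $W(\psi)=(1-|\psi|^2)^2/2\varepsilon^2$ and $j(\psi)=\mathrm{Im}\,\bar\psi\nabla\psi$. Throughout, $\varepsilon\to0$ and $\Lambda\equiv\Omega/2=L+O(1)$. The positive constants $C,c$ are independent of $\varepsilon$, and $a\lesssim b$ means $a\le C(\ln L)^Cb$.

Let $\eta>0$ be the nonrotating ground state, which obeys $0\le1-\eta\le Ce^{-c(1-r)/\varepsilon}$. Writing $\psi=\eta u$ removes the energy of the wall exactly~\cite{LM}:
\begin{align}
F&\equiv\mathcal E[\psi]-\mathcal E[\eta]\nonumber\\
&=\int_B\eta^2\left[\half|\nabla u|^2-\Omega A\cdot j\right]+\eta^4W,\label{eq:F}
\end{align}
where from now on $j=j(u)$ and $W=W(u)$.

Stationary states are smooth, and the maximum principle gives $|\psi|^2\le1+\varepsilon^2\Omega^2/2$. If such a state has $F\le L$, the Cauchy-Schwarz inequality bounds the positive terms in Eq.~\eqref{eq:F} by $CL^2$. In lower bounds we may therefore restrict integrals involving $u$ to $r<1-\sqrt\varepsilon$. There $|u|\le2$, and
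\begin{gather}
F\ge E-\Omega\int A\cdot j-O(\varepsilon^{1/5}),\label{eq:FE}\\
E\equiv\int\half|\nabla u|^2+W\le CL^2.\nonumber
\end{gather}

\subsection{Vortices in 2D}

Let $V:\mathbb C\to\mathbb C$ be the singly charged planar vortex for $\varepsilon=1$. At large radius $a$, its modulus is $1-O(a^{-2})$, with derivative $O(a^{-3})$. Its energy inside that radius is $\pi\ln(\kappa a)+O(a^{-2})$, which defines $\kappa\approx2.07$~\cite{MP1,GPS}.

For a planar function $u$, the vorticity is $J=\half\,\mathrm{curl}\,j$, so that a unit vortex carries $\int J=\pi$. We write $E_O=\int_O\half|\nabla u|^2+W$ for the energy in a bounded open set $O$. The norm $\|\cdot\|_O$ is dual to the functions that vanish on $\partial O$ and have gradient at most one. We use two known estimates.

\emph{(A) Vortex discs} (Ref.~\cite{SS}, Theorems 4.1 and 6.1). Suppose that $E_O\le\varepsilon^{-1/2}$ and $\varepsilon^{1/4}<\rho<1$. There are disjoint discs, with radii summing to $\rho$, that cover all points with $|u|\le1/2$ lying further than $\varepsilon$ from $\partial O$. Let $a_k$ be their centres and $b_k$ their winding numbers, with $b_k=0$ for discs coming within $\varepsilon$ of $\partial O$. Then $b=\sum|b_k|\le CE_O/L$, and
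\begin{gather}
E_{\rm discs}\ge\pi b\left(\ln\frac{\rho}{b\varepsilon}-C\right),\\
\Big\|J-\pi\sum b_k\delta_{a_k}\Big\|_O\le C\rho(1+E_O).
\end{gather}

\emph{(B) Core energy} (Ref.~\cite{JSp}). If $O$ is a disc of radius $a\gg\varepsilon$ centred at the origin, and $\|J-\pi\delta_0\|_O\le a/4$, then
\begin{equation}
E_O\ge\pi\ln\frac{\kappa a}{\varepsilon}-\frac Ca\left(\|J-\pi\delta_0\|_O+\varepsilon\sqrt{\ln\frac a\varepsilon}\right).
\end{equation}

\subsection{Vorticity in 4D}

In 4D the vorticity is the two-form $J(Y,Z)=\mathrm{Im}(\partial_Y\bar u\,\partial_Zu)$. Let $J_\parallel$ be its component in the rotation plane through a point, and $J_\perp$ its component in the perpendicular plane. We split $\half|\nabla u|^2=e_\parallel+e_\perp$ in the same way.

Let $f(s)$ vanish near the wall, and let $\phi(p)$ be smooth. Unless $\phi$ is constant, let $f$ also vanish near the origin. Then
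\begin{align}
\int f\phi J_\parallel&=-\int\phi\,(sf)'\,A\cdot j/s,\label{eq:par}\\
\int f\phi J_\perp&=\int f\left(\phi A/s-\half\I\nabla\phi\right)\cdot j.\label{eq:perp}
\end{align}
The first identity is integration by parts in each rotation plane. The second follows by subtracting it from $\int f\phi(J_\parallel+J_\perp)=-\half\int\I\nabla(f\phi)\cdot j$.

For a complex vector $\mathbf c=Y+iZ$, define
\begin{equation}
e[\mathbf{cc}^\dagger]=\half\left(|\partial_Yu|^2+|\partial_Zu|^2\right),\quad J[\mathbf{cc}^\dagger]=J(Y,Z).
\end{equation}
Both extend linearly to Hermitian matrices $\Gamma$. Fix $k$, and let $\Gamma\ge0$ be a matrix field whose size and Lipschitz constant are at most $L^k$, supported at least $L^{-k}$ from the boundary. Then, in either 2D or 4D,
\begin{multline}
(L-C\ln L)\left|\int J[\Gamma]\right|\\
\le\int\left(e[\Gamma]-L^k\right)_++CL^{-k}(1+E),\label{eq:vort}
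\end{multline}
where $x_+=\max(x,0)$ and $C$ depends on $k$. This is a quantitative form of the estimates of Refs.~\cite{JSo,SSp}. We derive it from (A) in Appendix~\ref{app:vort}.

\section{Avoided crossings}\label{sec:avoid}

\subsection{Energy of a Reconnected Surface}

Fix distinct points $p_1,\dots,p_N$ and let $P=\prod_il_{p_i}$. The surface $P=0$ consists of $N$ rotation planes. For small $\gamma>0$, the surface $\Sigma=\{P=\gamma\}\cap B$ is smooth and meets the wall transversally. The choice $P=z_1z_2$ gives the avoided crossing considered in Ref.~\cite{MP2}. Our trial state is
\begin{equation}
u=V\!\left(\frac{P-\gamma}{\varepsilon|\partial P|}\right),\quad |\partial P|^2=|\partial_{z_1}P|^2+|\partial_{z_2}P|^2.\label{eq:trial}
\end{equation}
We take $\gamma$ no smaller than a fixed power of $1/L$, so that the curvature of $\Sigma$ is bounded by a power of $L$.

In the tube $|P-\gamma|<\sqrt\varepsilon$, each normal section contains a planar vortex out to radius $\sqrt\varepsilon/|\partial P|$, with relative corrections $O(\sqrt\varepsilon L^C)$. The energy of the tube is thus $\pi\int_\Sigma(K+\ln\sqrt\varepsilon)$, where $K=\ln(\kappa/\varepsilon|\partial P|)$.

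Outside the tube, setting $|u|=1$ changes the energy by $O(\varepsilon L^C)$. The velocity there is $\I\nabla U$, where $U=\ln|P-\gamma|$ is harmonic. Green's formula gives the kinetic energy $\half\oint U\partial_rU-\pi\int_\Sigma\ln\sqrt\varepsilon$, with $\oint$ taken over the wall. Setting $\eta=1$, and $|u|=1$ in the rotational term, also costs $O(\varepsilon L^C)$. Up to an error $O(\varepsilon^{1/3})$, the energy is therefore
\begin{equation}
F(\gamma)=\pi\int_\Sigma K+\half\oint U\partial_rU-\Omega\int r\partial_rU.\label{eq:Fgamma}
\end{equation}

We first evaluate this expression at $\gamma=0$. There $r\partial_rU=N$, and $U$ has mean $-N/2$ on the wall. On the $i$th plane, $|\partial P|=r^{N-1}\prod_{j\ne i}|p_i-p_j|$. Hence
\begin{equation}
F(0)=\pi^2\Big[\sum_{i\ne j}g(p_i,p_j)-\frac{N\nu}2\Big],\label{eq:F0}
\end{equation}
where
\begin{equation}
\nu=\Omega-\Omega_*,\qquad\Omega_*=2\ln\frac\kappa\varepsilon-1.
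\end{equation}
The pair interaction has the logarithmic form found in Ref.~\cite{MP1}.

For $\gamma>0$ we average over the rotation, which changes only the phase of $P$. The average of $U$ is $\ln|P|+U_+$, with $U_+=(\ln(\gamma/|P|))_+$. The three terms of Eq.~\eqref{eq:Fgamma} then change as follows.

The last term increases by exactly $N\Omega\,\mathcal V(\gamma)$, where $\mathcal V(\gamma)$ is the volume of $\{|P|<\gamma\}\cap B$.

For the second term, put $t=|P|/\gamma$. The average of $U\partial_rU$ changes by $\frac N2\ln(1-t^{-2})$ where $t>1$, and by $-N\ln|P|-\frac N2\ln(1-t^2)$ where $t<1$. The measure on the wall is $O(|P|)\,\dd|P|$ near $P=0$, so this term changes by $O(\gamma^2|\ln\gamma|)$.

The first term equals $\half\int K\nabla^2U$. By Green's formula, it changes by $-\half\int_BU_+\nabla^2\ln|\partial P|$ plus wall terms of order $L\gamma^2$. Extending the integral to all space costs $O(\gamma^2)$. Rescaling by $\gamma^{1/N}$, we obtain
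\begin{gather}
F(\gamma)=F(0)-c_P\gamma^{2/N}+N\Omega\,\mathcal V(\gamma)+O(L\gamma^2),\label{eq:balance}\\
c_P=\half\int_{|P|<1}\ln\frac1{|P|}\ \nabla^2\ln|\partial P|.
\end{gather}
The function $\ln|\partial P|$ is subharmonic, and for $N\ge2$ its spherical mean grows like $(N-1)\ln r$. Its Laplacian is real analytic away from the origin, and so is positive almost everywhere. Thus $c_P>0$ for $N\ge2$. This negative term is the gain from smoothing used in Ref.~\cite{LZ}, and here it is opposed by the loss of angular momentum.

\subsection{Size of the Avoided Crossing}

For $P=z_1z_2$ we have $\nabla^2\ln|\partial P|=2/s$. Writing $|z_1|^2=st$ gives
\begin{equation}
c_P=\pi^2\int_0^1\frac{\dd t}{\sqrt{t(1-t)}}=\pi^3,
\end{equation}
in agreement with Ref.~\cite{LZ}. Also $\mathcal V=2\pi^2\gamma^2\ln(1/\gamma)+O(\gamma^2)$, and so
\begin{equation}
F(\gamma)=-\pi^2\nu-\pi^3\gamma+4\pi^2\Omega\gamma^2\ln\frac1\gamma+O(L\gamma^2).
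\end{equation}
The minimum at small $\gamma$ lies at $\gamma\simeq\pi/(8\Omega\ln\Omega)$. The energy there, and the distance $r_{\min}=\sqrt{2\gamma}$ of the core from the origin, are
\begin{equation}
F=-\pi^2\nu-\frac{\pi^4+o(1)}{16\,\Omega\ln\Omega},\quad r_{\min}\simeq\sqrt{\frac{\pi}{4\Omega\ln\Omega}}.\label{eq:neck}
\end{equation}
Since this is a variational bound, it holds without adding image vortices at the wall.

For $N\ge3$ the set $|P|<1$ has finite volume, so $\mathcal V\le C\gamma^{4/N}$. Taking $\gamma^{2/N}$ to be a small multiple of $1/L$ then gains an energy of order $1/L$. For every fixed $N\ge2$, therefore,
\begin{equation}
\min F\le\pi^2\left(w_N-\frac{N\nu}2\right)-\frac{c}{L\ln L}.\label{eq:upper}
\end{equation}
For $N=0,1$ the same bound holds with $o(1)$ as the last term, by taking $u=1$ or $\gamma=1/L$ respectively.

\section{Ground states under equal-frequency double rotation}\label{sec:ground}

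We now show that no other state does appreciably better.

\textbf{Theorem 1.} \emph{Let $\Omega=\Omega_*+\nu$, with $\nu$ bounded as $\varepsilon\to0$. Then}
\begin{equation}
\min F=\pi^2\min_{N\ge0}\left(w_N-\frac{N\nu}2\right)+o(1).\label{eq:main}
\end{equation}
\emph{Every sequence of ground states has a subsequence along which $\nu$ converges and}
\begin{equation}
j(\psi)\to\sum_{i=1}^N\nabla\arg l_{p_i}\quad\text{in }L^1(B).\label{eq:conv}
\end{equation}
\emph{Here $N$ attains the minimum in Eq.~\eqref{eq:main} for the limiting $\nu$, and the points $p_i$ attain $w_N$.}

\textbf{Theorem 2.} \emph{Along such a subsequence, if $N\ge1$ and $\varepsilon$ is small, the vortex core is not a union of $N$ flat, singly charged planes, whatever their positions and orientations. Moreover, the orthogonal state of Ref.~\cite{MP0} lies above the ground state by at least $(\pi^4+o(1))/(16\,\Omega\ln\Omega)$.}

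Using Eq.~\eqref{eq:growth} with $n=3$ and $n=4$ to exclude larger $N$, we can read off the first phases:
\begin{center}
\begin{tabular}{ccl}
\hline
Frequency & $N$ & Limiting planes\\
\hline
$\nu<0$ & 0 & none\\
$0<\nu<6\ln\frac43$ & 2 & orthogonal\\
$6\ln\frac43<\nu<6\ln\frac{27}{16}$ & 3 & mutually at $60^\circ$\\
\hline
\end{tabular}
\end{center}
There is no interval with a single vortex.

The upper bound in Eq.~\eqref{eq:main} was proved in Section~\ref{sec:avoid}. For the lower bound, let $u$ be a ground state, so that $F\le0$. We first show that its vortices follow rotation planes, and then estimate the energy outside and inside narrow cones around these planes.

\subsection{Balancing Rotational and Core Energies}

Let $\chi(s)$ fall linearly from 1 to 0 between $s=1-2L^{-8}$ and $s=1-L^{-8}$. Equations~\eqref{eq:par} and \eqref{eq:perp} give
\begin{align}
T&\equiv\int\chi\left[J_\perp+(1-s)J_\parallel\right]=\int\left[2\chi-(1-s)\chi'\right]A\cdot j\nonumber\\
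&=2\int A\cdot j+O(L^{-3}).\label{eq:T}
\end{align}
Hence $F\ge E-\Lambda T-o(1)$. This way of writing the angular momentum is a calibration in the sense of Ref.~\cite{HL}. A vortex along a rotation plane has only $J_\perp$, and just recovers its core energy. Any other orientation recovers less.

To make this precise, let $\mathbf c_\parallel$ and $\mathbf c_\perp$ equal $Y+i\I Y$, for a unit vector $Y$ in the corresponding plane. Define
\begin{align}
\Gamma_1&=\mathbf c_\perp\mathbf c_\perp^\dagger+(1-s)\mathbf c_\parallel\mathbf c_\parallel^\dagger,\nonumber\\
\Gamma_0&=\Gamma_1+s\,\mathrm{Re}\,\mathbf c_\parallel\mathbf c_\parallel^\dagger.
\end{align}
Both matrices are nonnegative and polynomial in $\mathbf r$, and both have $J[\Gamma]=J_\perp+(1-s)J_\parallel$. Their energies are $e[\Gamma_0]=\half|\nabla u|^2$ and $e[\Gamma_1]=\half|\nabla u|^2-se_\parallel$. Applying Eq.~\eqref{eq:vort} to $\chi\Gamma_1$ with $k=12$, and using $F\le0$, gives
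\begin{align}
S&\equiv\int\min\left(\half|\nabla u|^2,\ se_\parallel+L^{12}\right)+W\nonumber\\
&\le C|T|\ln L+o(1).
\end{align}
The region where $|\nabla u|^2>2L^{12}$ contributes $O(L^{-3}E)=o(1)$ to $\int|\nabla u|^{3/2}$. Therefore $\|\nabla u\|_{L^{3/2}}\le CS^{1/2}+o(1)$, and Eq.~\eqref{eq:T} gives the same bound for $|T|$. It follows that $S\le C(\ln L)^2$, and so
\begin{equation}
\int(se_\parallel+W)\lesssim1,\quad\|\nabla u\|_{L^{3/2}}\lesssim1,\quad E\lesssim L.\label{eq:apriori}
\end{equation}

We also need a local version. Let $0\le\varphi\le1$ have gradient bounded by a power of $L$. Applying Eq.~\eqref{eq:vort} to $(1-\varphi)\chi\Gamma_0$ gives
\begin{equation}
\half\int\varphi|\nabla u|^2\le\Lambda\int\varphi\chi J[\Gamma_0]+C(\ln L)^C.\label{eq:local}
\end{equation}

\subsection{Locating the Vortex Planes}

We now fix the angular scale $h=L^{-1/200}$. By Eq.~\eqref{eq:apriori}, $u$ varies far less along rotation planes than across them. As a result, almost all slices carry the same vorticity $J^\zeta=J(\partial_{y_1},\partial_{y_2})\,\dd^2y$.

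More precisely, let $\|\cdot\|_5$ be the $C^5$ norm, and let $\|\cdot\|_*$ be its dual for test functions supported in $|y|<2$. Appendix~\ref{app:transport} shows that there is a signed measure $\mu$ on the sphere such that, in any chart~\eqref{eq:chart},
\begin{equation}
\int_{h<s<1-h}\|J^\zeta-\pi\mu\|_*\,\dd^2\zeta\le L^{-2/5}.\label{eq:transport}
\end{equation}
It also shows that, for $f(s)$ supported in $[h,1-h]$ with $|f|\le1$ and $|f'|\le C/h$,
\begin{align}
\int f\phi J_\perp&=\pi\mu(\phi)\int f\,\dd^2\zeta+O(L^{-2/5}\|\phi\|_5),\nonumber\\
\int f\phi J_\parallel&=O(L^{-2/5}\|\phi\|_5).\label{eq:mu}
\end{align}

We next show that $\mu$ consists of a few positive integer charges. We shall use the following grouping of a finite set of points \emph{at scale} $\rho$. Surround each point by a spherical cap of radius $\rho$, and repeatedly replace two overlapping caps by one that contains both and has the sum of their radii. The final caps are disjoint, a cap with $n$ points has radius $n\rho$, and every point is at least $\rho$ from every rim.

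Cover the sphere by two charts. In each, choose a slice with $1/4<s<3/4$, with energy $\lesssim L$, and with $\|J^\zeta-\pi\mu\|_*\le CL^{-2/5}$. By (A) with $\rho=L^{-3}$, $J^\zeta/\pi$ is within $1/L$ of a sum of integer point charges, whose absolute values sum to $\lesssim1$.

Group the points from both charts at scale $h^2$. For each cap, take a cutoff that falls from 1 to 0 within $h^2/2$ of its rim. Its $C^5$ norm is $O(h^{-10})$, so the value of $\mu$ on it is within $L^{-1/3}$ of an integer. This integer is nonnegative by Eqs.~\eqref{eq:local} and \eqref{eq:mu}. Call the nonzero integers $n_k$, and the centres of their caps $q_k$. Splitting any test function by means of these cutoffs gives
\begin{equation}
\Big|\mu(\phi)-\sum_kn_k\phi(q_k)\Big|\lesssim h^2\|\nabla\phi\|_\infty+L^{-1/3}\|\phi\|_5.\label{eq:quant}
\end{equation}

Finally, group the $q_k$ at scale $h$. This gives disjoint caps $\cC_i$, with centres $p_i$, total charges $d_i\ge1$ and radii $h\le h_i\le d_ih$. We set $N=\sum d_i\lesssim1$. The regions $s<2h$ and $s>1-2h$ contribute $\lesssim h^{1/3}$ to $\int A\cdot j$, by Eq.~\eqref{eq:apriori}. Equations~\eqref{eq:T}, \eqref{eq:perp} and \eqref{eq:mu} then give
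\begin{equation}
T=\pi^2N+O(L^{-c}).\label{eq:TN}
\end{equation}
Errors $O(L^{-c})$ remain negligible when multiplied by powers of $N$ or $\ln L$.

\subsection{Hydrodynamic Energy}

Let $G_i(p)$ be a smooth function, symmetric about $p_i$, that equals $\ln|p-p_i|$ outside $\cC_i$ and levels off to a constant in a ring of width $h^{3/2}$ just inside the rim. Put $G=\sum d_iG_i$. From now on, $f(s)$ is a cutoff supported in $[2h,1-2h]$ and equal to 1 on $[3h,1-3h]$. We compare $j$ with the smoothed velocity field
\begin{equation}
X=f\left(NA/s+\I\nabla G\right).
\end{equation}
Outside the caps, $X=f\sum d_i\nabla\arg l_{p_i}$. With $D=\nabla-iX$, we have
\begin{equation}
\half|\nabla u|^2=\half|Du|^2+X\cdot j-\half|X|^2|u|^2.\label{eq:square}
\end{equation}
Setting $|u|=1$ in the last term changes its integral by $O(\varepsilon L^C)$.

On $\cC_i$ we have $G_i=\ln h_i+O(L^{-c})$ and, for $j\ne i$,
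\begin{equation}
G_j=-(1+o(1))\,g(p_i,p_j)+O(L^{-c}).
\end{equation}
This is immediate if $|p_i-p_j|\ge\sqrt h$. Otherwise $g\ge\half\ln(1/h)$, while $G_j$ varies across $\cC_i$ by only $O(\ln\ln L)$. We write $\cW$ for any quantity of the form
\begin{equation}
\cW=\sum_id_i^2\ln\frac1{h_i}+(1+o(1))\sum_{i\ne j}d_id_j\,g(p_i,p_j)+o(1).
\end{equation}

The spherical Laplacian of $G_i$ equals $-2$ outside $\cC_i$, and has integral $2\pi+O(L^{-c})$ over the ring. The mean of $G$ is $-N/2+O(L^{-c})$. Integrating by parts gives $\int|\nabla G|^2\dd\sigma=2\pi\cW-\pi N^2$, and hence $\half\int|X|^2=\pi^2\cW$.

For the cross term, Eq.~\eqref{eq:perp} gives
\begin{equation}
\int X\cdot j=N\!\int fJ_\perp+2\!\int fG\,\frac{A\cdot j}s-2\!\int fGJ_\perp.\label{eq:cross}
\end{equation}
In the middle term, $G$ may be replaced by its mean (Appendix~\ref{app:transport}). The first two terms then cancel by Eq.~\eqref{eq:perp}. The last equals $2\pi^2\cW$ by Eqs.~\eqref{eq:mu} and \eqref{eq:quant}. We conclude that
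\begin{equation}
F\ge\pi^2\cW+\int\left(\half|Du|^2+W\right)-\Lambda T.\label{eq:outer}
\end{equation}

\subsection{Core Energy}

The last two terms of Eq.~\eqref{eq:outer} are each of order $NL$, so we cancel them slice by slice. For each $i$, use the chart centred at $p_i$. Let $\phi_i$ be a radial cutoff that falls from 1 to 0 between the radii $h_i-2h^{3/2}$ and $h_i-h^{3/2}$. Define
\begin{align}
\Phi_i(\zeta)&=\int\phi_iJ^\zeta,\nonumber\\
E_i(\zeta)&=\int\phi_i\left[\half|\nabla_y\tilde u|^2+\frac{sW}{(1+|y|^2)^2}\right]\dd^2y,
\end{align}
where $\tilde u=u\exp(-if\sum_{j\ne i}d_j\arg l_{p_j})$ on each slice. The function $\tilde u$ has the same modulus and winding numbers as $u$, and the same vorticity up to $O(\sqrt\varepsilon)$ in the norm of (A). On the support of $\phi_i$, the only part of $X$ not removed by this change of phase is $fd_iA/s$. Its product with $\partial_{y_a}$ is $\lesssim h$, so by Eq.~\eqref{eq:apriori} it alters $\int fE_i\,\dd^2\zeta$ by $O(L^{-c})$.

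Let $\Gamma^{(i)}$ be the multiple of $\mathbf{cc}^\dagger$, with $\mathbf c=\partial_{y_1}+i\partial_{y_2}$, for which $e[\Gamma^{(i)}]\dd^4r=\half f\phi_i|\nabla_yu|^2\dd^2y\,\dd^2\zeta$. By Section~\ref{sec:rot},
\[
\Gamma^{(i)}=f\phi_i(\mathbf c_\perp+\mathbf b)(\mathbf c_\perp+\mathbf b)^\dagger,
\]
where $\mathbf b$ lies along $A$ and $|\mathbf b|\lesssim h$. Put $\beta=\sqrt h$. We have
\[
(\mathbf c_\perp+\mathbf b)(\mathbf c_\perp+\mathbf b)^\dagger\le(1+\beta)\mathbf c_\perp\mathbf c_\perp^\dagger+(1+\beta^{-1})\mathbf{bb}^\dagger.
\]
Along the rotation plane, $\Gamma_0\ge s\ge h\gg|\mathbf b|^2/\beta$. Therefore
\begin{equation}
\Gamma'=\chi\Gamma_0-(1-\beta)\sum_i\Gamma^{(i)}\ge0.
\end{equation}
Moreover $\int J[\Gamma']=O(L^{-c})$, by Eqs.~\eqref{eq:transport}, \eqref{eq:quant} and \eqref{eq:TN}. When we apply Eq.~\eqref{eq:vort} to $\Gamma'$, replacing $L-C\ln L$ by $\Lambda$ thus costs only $o(1)$.

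Let $e_D$ denote $e$ with $\nabla$ replaced by $D$. Since $|X|\le L$, we have $(e-L^{13})_+\le(1+L^{-2})(e_D-L^{12})_+$. Equation~\eqref{eq:outer} becomes
\begin{multline}
F\ge\pi^2\cW+(1-\beta)\sum_i\int f\,(E_i-\Lambda\Phi_i)\,\dd^2\zeta\\
+\int\min\left(e_D[\Gamma'],L^{12}\right).\label{eq:split}
\end{multline}

Call a slice \emph{good} for $\cC_i$ if it has three properties: $\|J^\zeta-\pi\mu\|_*\le L^{-1/3}$; its energy is at most $L^2$; and its energy within $h/2$ of the rim is at most $L$. A cutoff around the rim can be chosen to vanish at every $q_k$. Equations~\eqref{eq:local}, \eqref{eq:mu} and \eqref{eq:quant} then show that the rim energy, integrated over slices, is $\lesssim hL$. Together with Eqs.~\eqref{eq:apriori} and \eqref{eq:transport}, this shows that the bad values of $\zeta$ have area $\lesssim h$.

On a bad slice, the 2D form of Eq.~\eqref{eq:vort} gives $E_i-\Lambda\Phi_i\ge-C|\Phi_i|\ln L$, up to errors whose integral is $o(1)$. By Eq.~\eqref{eq:transport}, the integral of $|\Phi_i|$ over the bad slices is $\lesssim h$. These slices therefore contribute at least $-o(1)$.

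On a good slice, apply (A) with $\rho=L^{-10}$ to the annulus around the rim. The energy there is too small for any disc to have nonzero winding number. Hence $u$ has the same winding number on all concentric circles within $h/3$ of the rim that avoid these discs. Now $\Phi_i$ is an average of $\half\oint j$ over concentric circles. Circles meeting the discs contribute $O(L^{-2})$, and so does the deviation of $|u|$ from 1 on the others. Equation~\eqref{eq:quant} identifies the winding number as $d_i$, so
\begin{equation}
\Phi_i=\pi d_i+O(L^{-2}).
\end{equation}

Next apply (A) to $\tilde u$ on the set $\phi_i=1$, with $\rho=h/10$. The effective healing length is $(1+o(1))\varepsilon/\sqrt s$. One of the circles above avoids the new discs as well, so $b\ge d_i$ and
\begin{equation}
E_i\ge\pi d_i\left(\ln\frac{h\sqrt s}{d_i\varepsilon}-C\right).\label{eq:rough}
\end{equation}
We insert this into Eq.~\eqref{eq:split}, and use $h_i\le d_ih$ and $\ln d_i\ll\ln(1/h)$:
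\begin{multline}
\frac F{\pi^2}\ge\half\sum_i(d_i^2-d_i)\ln\frac1h\\
+\half\sum_{i\ne j}d_id_j\,g(p_i,p_j)-CN-o(1).
\end{multline}
Averaging over triples of unit charges, as in Eq.~\eqref{eq:growth}, shows that the first two terms total at least $w_3N(N-1)/12$ when $N\ge3$. Since $F\le0$, the number $N$ is bounded. It follows in turn that every $d_i=1$, that $h_i=h$, and that the $p_i$ stay a fixed distance apart.

We can now replace Eq.~\eqref{eq:rough} by a sharp bound. Consider a good slice with $E_i\le4L$. By (A) with $\rho=L^{-5}$, its vorticity on the disc $O=\{\phi_i=1\}$ is within $L^{-3}$ of a bounded total of point charges. Any test function for $\|\cdot\|_O$ can be approximated uniformly to $O(h^2)$ by one with bounded gradient and $C^5$ norm $O(h^{-8})$. Equation~\eqref{eq:quant} then gives $\|J-\pi\delta_0\|_O\lesssim h^2$, and (B) yields
\begin{equation}
E_i\ge\pi\ln\frac{\kappa h\sqrt s}\varepsilon-o(1).
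\end{equation}
This holds trivially when $E_i>4L$. Since $\int\ln\sqrt s\,\dd^2\zeta=-\pi/2$, each vortex contributes at least $\pi^2(\ln h-\nu/2)-o(1)$ to the sum in Eq.~\eqref{eq:split}. The terms in $\ln h$ cancel against $\cW$, leaving
\begin{multline}
F\ge\pi^2\Big[\sum_{i\ne j}g(p_i,p_j)-\frac{N\nu}2\Big]\\
+\int\min\left(e_D[\Gamma'],L^{12}\right)-o(1).
\end{multline}

Comparison with the upper bound proves Eq.~\eqref{eq:main}, and shows that $N$ and the $p_i$ are optimal in the limit. It also forces the last integral to vanish. Outside the caps and where $f=1$, we have $e_D[\Gamma']=\half|Du|^2$, so $Du\to0$ in $L^1$ there. The remaining region has volume $O(h)$ and carries negligible current by Eq.~\eqref{eq:apriori}. This gives Eq.~\eqref{eq:conv} and completes the proof of Theorem 1.

\subsection{Flat and Curved Cores}

The gain in Eq.~\eqref{eq:upper} is smaller than the error in Theorem 1, so flat cores require a finer bound. Consider stationary states whose core consists of $N$ flat, singly charged planes that converge to distinct, positively oriented rotation planes. In Appendix~\ref{app:flat} we show that
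\begin{equation}
F\ge\pi^2\left(w_N-\frac{N\nu}2\right)-CL^{-2}.\label{eq:flat}
\end{equation}

Suppose that the ground states in Theorem 2 had $N$ flat cores. By Eq.~\eqref{eq:conv} and the first step of Appendix~\ref{app:flat}, these would converge to the planes $p_i$, so Eq.~\eqref{eq:flat} would apply. For $N\ge2$ this contradicts Eq.~\eqref{eq:upper}. For $N=1$, we average the bound $\min F\le0$ with Eq.~\eqref{eq:upper} for the pair. This gives $\min F\le-\pi^2\nu/2-c/(L\ln L)$, which is again a contradiction.

Finally, Eq.~\eqref{eq:flat} gives $F\ge-\pi^2\nu-CL^{-2}$ for the orthogonal state. Comparison with Eq.~\eqref{eq:neck} completes the proof of Theorem 2.

\subsection{Comparison with Earlier Numerics}

The simulations of Ref.~\cite{MP2} have $R\le21\xi$, so only a rough comparison with our asymptotic results is possible. That work uses the estimate $\Omega_c=2\ln(\kappa R/\xi)$, and reports a numerical threshold near $0.9\,\Omega_c$ for an effective radius of about $19.5\xi$. At this radius $\Omega_*=0.86\,\Omega_c$, and our window for the pair ends at $1.10\,\Omega_c$. This suggests that the two-vortex states followed there up to $1.5\,\Omega_c$ are no longer ground states at the top of that range.

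Equation~\eqref{eq:neck} predicts that $r_{\min}$ decreases with frequency and, at fixed $\Omega/\Omega_c$, grows almost in proportion to $R$. Both trends were seen in Ref.~\cite{MP2}, where the second was unexplained. For the smallest system at $1.5\,\Omega_c$, the formula gives about $2\xi$, while the reported $\gamma\approx4.5\xi^2$ corresponds to $3\xi$. The energy gain in Eq.~\eqref{eq:neck} is a fraction of order $1/(L^2\ln L)$ of the vortex core energy, which is consistent with the observed near-degeneracy.

\section{Conclusions}\label{sec:concl}

We have determined the ground states of a large 4D superfluid near the onset of vortices under equal-frequency double rotation. Vortices enter as a nearly orthogonal pair, and further vortices arrange themselves as Fekete points on the sphere of rotation planes. In every case, flat planes have higher energy than a reconnected surface.

Equation~\eqref{eq:neck} is a rigorous bound on the energy, but its value of $r_{\min}$ is the optimum within the family~\eqref{eq:trial}. We have not proved that the true core has this shape. Doing so would require a lower bound for arbitrary states with error $o(1/(L\ln L))$. It would also be interesting to allow slightly unequal frequencies, which should add an external potential to the problem on the sphere and connect our results with the skewed states of Ref.~\cite{MP1}.

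\appendix

\section{The Vorticity Inequality}\label{app:vort}

Here we prove Eq.~\eqref{eq:vort} for $|u|\le2$. Fix a large $m$. Let $O$ be a planar set of diameter at most $L^m$, and let $\varphi$ vanish on $\partial O$, with $|\varphi|\le1$ and $|\nabla\varphi|\le L^m$. We claim that
\begin{multline}
(L-C\ln L)\left|\int\varphi J\right|\\
\le\int_O\left(\half|\nabla u|^2-L^m\right)_++CL^{-m}(1+E_O).\label{eq:planar}
\end{multline}
If $E_O\ge L^{6m+2}$, this follows from
\[
\Big|\int\varphi J\Big|\le\half\int|\nabla\varphi||j|\le CL^{2m}E_O^{1/2}.
\]
Otherwise, apply (A) with $\rho=L^{-2m-1}$ and with $\varepsilon$ replaced by $\varepsilon L^m$, which multiplies $W$ by $L^{-2m}$. Then $|\int\varphi J|\le\pi b+CL^{-m-1}(1+E_O)$. Also $\pi b(L-C\ln L)$ is at most the modified energy of the discs. That energy exceeds the integral on the right of Eq.~\eqref{eq:planar} by at most $\pi\rho^2L^m+L^{-2m}E_O$, which proves the claim.

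For general $\Gamma$, tile space by cubes of side $\lambda=L^{-2k-2}$. By averaging over translations, we can arrange that the points within $\lambda^2$ of the faces carry energy at most $C\lambda E$. In each cube, replace $\Gamma$ by its central value. In the vorticity term, also insert a cutoff that vanishes on the faces and equals 1 beyond this layer. Since $|J[\Gamma]|$ and $|e[\Gamma]|$ are at most $C|\Gamma||\nabla u|^2$, the two integrals in Eq.~\eqref{eq:vort} change by $O(L^k\lambda E)$.

Each constant matrix is a sum of at most four terms $\mathbf{cc}^\dagger$. We choose the phase of each $\mathbf c=Y+iZ$ so that $Y\perp Z$. Terms with $|Y||Z|<\lambda$ contribute $O(\lambda E)$ to the vorticity and can be dropped. For the others, $|Y|$, $|Z|$ and their inverses are bounded by powers of $L$. We apply Eq.~\eqref{eq:planar} in the coordinates $(t_1,t_2)$ on each plane $\mathbf r_0+t_1Y+t_2Z$, and integrate over $\mathbf r_0$. Summing over terms and cubes, with $m$ large enough, gives Eq.~\eqref{eq:vort}. Here we use $(a-L^k)_++(a'-L^k)_+\le(a+a'-L^k)_+$ for $a,a'\ge0$.

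\section{Vorticity Along Rotation Planes}\label{app:transport}

Let $Y$ and $Z$ be bounded vector fields supported in $h/2\le s\le1-h/2$, with gradients bounded by a power of $L$. Suppose that $Y$ is tangent to the rotation planes. Applying Eq.~\eqref{eq:vort} with $\mathbf c=L^{1/4}Y+iL^{-1/4}Z$, and using Eq.~\eqref{eq:apriori}, gives
\begin{equation}
\left|\int J(Y,Z)\right|\lesssim h^{-1}L^{-1/2}.\label{eq:mixed}
\end{equation}
This includes the estimate of $J_\parallel$ in Eq.~\eqref{eq:mu}.

Take $\phi(y)$ supported in $|y|<3$ with $C^2$ norm at most one, and put $\Phi(\zeta)=\int\phi J^\zeta$. The form $J$ is closed, so
\begin{multline}
\partial_{\zeta_a}\Phi=\int\big[\partial_{y_2}\phi\,J(\partial_{\zeta_a},\partial_{y_1})\\
-\partial_{y_1}\phi\,J(\partial_{\zeta_a},\partial_{y_2})\big]\dd^2y.
\end{multline}
In particular $\int|\nabla\Phi|\,\dd^2\zeta\le L^2$, so smoothing $\Phi$ over the distance $L^{-3}$ changes it by $O(1/L)$ in $L^1$.

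Testing the gradient of the smoothed function against a bounded vector field is the same as testing $\nabla\Phi$ against the smoothed field. The latter has gradient $O(L^3)$, so Eq.~\eqref{eq:mixed} applies. Including the factor $1/s$ from the volume element, the smoothed gradient has $L^1$ norm $\lesssim h^{-2}L^{-1/2}$ on $h<s<1-h$. By the Poincar\'e inequality, $\Phi$ is within the same distance of a constant in $L^1$.

By Section~\ref{sec:rot}, $J_\perp\dd^4r$ and $J^\zeta\dd^2\zeta$ differ only by terms containing $J(A,\partial_{y_a})$. These are also controlled by Eq.~\eqref{eq:mixed}. The constant can therefore be taken to be
\begin{equation}
\pi\mu(\phi)\equiv\int f_0\phi J_\perp,
\end{equation}
where $f_0(s)$ is a fixed bump function with $\int f_0\,\dd^2\zeta=1$. This definition does not depend on the chart, and Eq.~\eqref{eq:mu} follows.

To obtain Eq.~\eqref{eq:transport}, expand a test function supported in $|y|<2$ in Fourier modes $e^{in\cdot y}$, multiplied by a fixed cutoff. The $C^2$ norms of the modes grow as $|n|^2$, while the coefficients are $O(|n|^{-5}\|\phi\|_5)$. The estimates for the separate modes can thus be summed, uniformly in $\phi$.

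Lastly, write $G$ minus its mean $\bar G$ as the divergence of a gradient field on the sphere. Let $Z$ be the lift of that field perpendicular to the rotation planes. Then $|Z|\lesssim1$, and $Z$ commutes with $A$, so
\[
2J(Z,A)=\partial_Z(A\cdot j)-\partial_A(Z\cdot j).
\]
Integrating with weight $f/s$ and using Eq.~\eqref{eq:mixed} gives $\int f(G-\bar G)A\cdot j/s=O(L^{-c})$, as used in Eq.~\eqref{eq:cross}.

\section{States with Flat Cores}\label{app:flat}

Here we prove Eq.~\eqref{eq:flat}, for which we may assume $F\le L$. Let $\varrho_i$ be the distance from the $i$th plane, and let $v_i$ be the gradient of the angle around it, so that $|v_i|=1/\varrho_i$. Put $v=\sum v_i$.

\emph{Vorticity.} On any section parallel to a coordinate plane, the winding number of a disc in (A) is the sum of those of the zeros inside it. We apply (A) on sections with energy at most $L^m$. On the others, which have measure $O(L^{2-m})$, we use $|\int\varphi J|\le\half\int|\nabla\varphi||j|$. Since $m$ is arbitrary and $\rho$ can be any power of $1/L$, the curls of $j$ and $v$ agree to all orders in $1/L$. This holds against test forms whose gradient, and inverse distance from the wall, are bounded by powers of $L$.

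A divergence-free field $Y$ of compact support in $B$ is the divergence of a compactly supported two-form. Hence
\begin{equation}
\int Y\cdot(j-v)=O(L^{-k})\quad\text{for every }k,\label{eq:jv}
\end{equation}
whenever the derivatives and support of $Y$ obey such bounds.

\emph{Energy.} After a unitary change of axes, each plane is a graph $z_1=\lambda\bar z_2+\lambda'$ over a nearby rotation plane $p_i$. Let $t\to0$ be the largest of all the $|\lambda|$ and $|\lambda'|$. Put $\tau=L^{-20}$, and let $X_0$ be the sum of the fields $v_i$, each set to zero in its own tube $\varrho_i<\tau$. This field is divergence-free, and its normal component at the wall is at most $Ct\sum1/\varrho_i$.

We subtract the harmonic gradient with this normal component, which is the image flow, and call the result $X$. The normal component has norm $O(t)$ in $L^{15/8}$ on the wall. The standard estimate for the Neumann problem then gives $\|X-X_0\|_{L^{5/2}}\le Ct$. Both $X$ and $A$ are divergence-free and tangent to the wall. They can be extended by zero, contracted and smoothed, with an error in $L^{5/2}$ below any chosen power of $1/L$. Equation~\eqref{eq:jv} therefore applies to both.

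Since $\|v-X_0\|_{L^{5/3}}=O(\tau^{1/5})$ and $\int X\cdot X_0=\int|X|^2$, we find
\begin{equation}
\int\left(X\cdot j-\half|X|^2\right)\ge\half\int|X_0|^2-Ct^2-CL^{-2}.
\end{equation}
Here the overlap of $X_0$ with $v-X_0$ is $O(\tau)$, because the planes are transversal.

We now use Eq.~\eqref{eq:square}, keeping $\half|Du|^2+W$ only inside the tubes. We discard the normal discs within $\sqrt\tau$ of the wall or of another plane. On the rest, $X$ has $L^2$ norm $O(\tau^{1/5})$, so $D$ can be replaced by $\nabla$. By (A) and (B), each of these discs has energy at least $\pi\ln(\kappa\tau/\varepsilon)-CL^{-2}$.

Let the $i$th plane lie at distance $a_i$ from the origin. Let $\cos\alpha_i=\I Y\cdot Z$, for an oriented orthonormal basis $Y,Z$ of the plane. A free 2D vortex at distance $a$ from the centre of a disc of radius $a'>a$ has energy $\pi\ln(\kappa\sqrt{a'^2-a^2}/\varepsilon)$. Integrating over normal sections, the self-energy of the plane is at least $\frac{\pi^2}2\Omega_*(1-a_i^2)-Ca_i^2$. Integration by parts with $A=-\half\I\nabla(1-s)$ gives
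\[
\int A\cdot v_i=\frac{\pi^2}2(1-a_i^2)^2\cos\alpha_i.
\]
The self-energy and rotational energy together are therefore at least $-\pi^2\nu/2+cL(a_i^2+\alpha_i^2)$, where $a_i+\alpha_i$ is comparable to $|\lambda|+|\lambda'|$.

It remains to estimate the interactions $\int v_i\cdot v_j$. At $t=0$ they equal $2\pi^2g(p_i,p_j)$, as in Eq.~\eqref{eq:F0}. By transversality, a smooth family of diffeomorphisms of the closed ball carries the two rotation planes to the perturbed ones. After this change of variables, the integrand and its first two parameter derivatives are bounded by the integrable function $C/(\varrho_i\varrho_j)$. The interaction is thus twice differentiable, with bounded second derivatives.

The interaction is also invariant under the double rotation. Rotation by an angle $\theta$ sends $(\lambda,\lambda')$ to $(e^{2i\theta}\lambda,e^{i\theta}\lambda')$ for each plane, so there is no linear term. Collecting the contributions,
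\begin{equation}
F\ge\pi^2\Big[\sum_{i\ne j}g(p_i,p_j)-\frac{N\nu}2\Big]+(cL-C)t^2-CL^{-2},
\end{equation}
which implies Eq.~\eqref{eq:flat}.

\begin{thebibliography}{99}
\bibitem{MP0} B. McCanna and H. M. Price, Phys. Rev. Research \textbf{3}, 023105 (2021).
\bibitem{MP1} B. McCanna and H. M. Price, \emph{Curved vortex surfaces in four-dimensional superfluids: I. Unequal-frequency double rotations}, arXiv:2309.08015.
\bibitem{MP2} B. McCanna and H. M. Price, \emph{Curved vortex surfaces in four-dimensional superfluids: II. Equal-frequency double rotations}, arXiv:2309.08016.
\bibitem{MS} H. A. J. Middleton-Spencer, B. McCanna, D. Proment, and H. M. Price, arXiv:2411.07943.
\bibitem{LZ} Y. Liu and L. Zhao, \emph{Global minimizers of the Ginzburg-Landau equation}, arXiv:2612.24720.
\bibitem{Serfaty} S. Serfaty, ESAIM Control Optim. Calc. Var. \textbf{6}, 201 (2001).
\bibitem{IM} R. Ignat and V. Millot, Rev. Math. Phys. \textbf{18}, 119 (2006).
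\bibitem{CJ} A. Contreras and R. L. Jerrard, Geom. Funct. Anal. \textbf{27}, 1161 (2017).
\bibitem{RSS} C. Rom\'an, E. Sandier, and S. Serfaty, Proc. London Math. Soc. \textbf{126}, 1015 (2023).
\bibitem{Smale} S. Smale, Math. Intelligencer \textbf{20}(2), 7 (1998).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{GPS} P. Gravejat, E. Pacherie, and D. Smets, Proc. London Math. Soc. \textbf{125}, 1015 (2022).
\bibitem{SS} E. Sandier and S. Serfaty, \emph{Vortices in the Magnetic Ginzburg-Landau Model} (Birkh\"auser, Boston, 2007).
\bibitem{JSp} R. L. Jerrard and D. Spirn, Indiana Univ. Math. J. \textbf{56}, 135 (2007).
\bibitem{JSo} R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differential Equations \textbf{14}, 151 (2002).
\bibitem{SSp} E. Sandier and S. Serfaty, J. Funct. Anal. \textbf{211}, 219 (2004).
\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. \textbf{148}, 47 (1982).
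\end{thebibliography}

\end{document}
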